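\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=green,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\S}{\mathbb{S}}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\Z}{{\rm Z}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{{\rm d}}
\newcommand{\Xdm}{(\X,\sfd,\mm)}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\aopt}{A^{\rm opt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fr}{\hfill$\blacksquare$}

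\title[Rigidity of Sobolev inequalities via a minimum principle]{Rigidity and almost rigidity of Sobolev inequalities\\ via a minimum principle for the deficit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nobili and Violo that an $\RCD(N-1,N)$ space has the same optimal Sobolev constant as the sphere exactly when it is a spherical suspension, and of the corresponding almost-rigidity statement. All exponents $q\in(2,2^*]$ are treated at once.

We show that the optimal constant improves as soon as the first eigenvalue exceeds $N$, also for $q=2^*$, so that both results reduce to Obata's theorem. The argument is based on the Bochner inequality and on a minimum principle for the Sobolev deficit. It uses no concentration compactness, isoperimetric inequality, rearrangement or localization.
\end{abstract}

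\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold of dimension $n\ge3$, endowed with its normalized volume. For $2<q\le 2n/(n-2)$, denote by $\aopt_q(M)$ the least $A\ge 0$ such that
\begin{equation}\label{eq:star}\tag{$\star$}
\|u\|_{L^q}^2\le A\|\nabla u\|_{L^2}^2+\|u\|_{L^2}^2,\qquad\forall u\in W^{1,2}(M).
\end{equation}
On the round sphere one has $\aopt_q(\S^n)=(q-2)/n$ \cite{Aubin76,Beckner93,BVV91}. If ${\rm Ric}\ge n-1$, then $\aopt_q(M)\le\aopt_q(\S^n)$ \cite{Ilias83,BVV91,BL96}.

Below the critical exponent, the equality case in this comparison follows from Obata's theorem \cite{Obata62}, because Fontenas \cite{Fontenas97} improved the comparison by a term involving the first eigenvalue. His improvement vanishes at the critical exponent. That case was settled by Nobili and Violo \cite{NV22}, in the larger class of $\RCD$ spaces. The purpose of this note is to give a simpler proof of their result.

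\subsection{Rigidity and almost rigidity results in compact $\RCD$ spaces}

Fix a real number $N>2$ and set $2^*\coloneqq2N/(N-2)$. Let $\Xdm$ be an $\RCD(N-1,N)$ space with $\mm(\X)=1$. For $q\in(2,2^*]$ we define $\aopt_q(\X)$ as in \eqref{eq:star}, with the minimal weak upper gradient $|Du|$ in place of $|\nabla u|$. The normalization of $\mm$ is no restriction, since the constant of \cite{NV22} is defined so as to be unchanged when $\mm$ is multiplied by a positive number. The bound
\[
\aopt_q(\X)\le\frac{q-2}{N}
\]
is due to Profeta \cite{Profeta15} and Cavalletti--Mondino \cite{CM17b}; we shall recover it along the way.

By a \emph{spherical suspension} we mean a space $[0,\pi]\times_{\sin}^{N-1}\Z$, where $\Z$ is an $\RCD(N-2,N-1)$ space (see Section \ref{sec:obata}). The following are Theorems 1.9 and 1.10 of \cite{NV22}.

\begin{theorem}[Rigidity of $\aopt_q$]\label{thm:rigidity}
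Let $N\in(2,\infty)$, $q\in(2,2^*]$ and let $\Xdm$ be an $\RCD(N-1,N)$ space with $\mm(\X)=1$. Then $\aopt_q(\X)=(q-2)/N$ if and only if $\X$ is isomorphic to a spherical suspension.
\end{theorem}

\begin{theorem}[Almost rigidity of $\aopt_q$]\label{thm:almost}
Given $N\in(2,\infty)$, $q\in(2,2^*]$ and $\eps>0$, there is $\delta=\delta(N,q,\eps)>0$ with the following property. If an $\RCD(N-1,N)$ space $\Xdm$ with $\mm(\X)=1$ satisfies $\aopt_q(\X)\ge\frac{q-2}{N}-\delta$, then $\sfd_{mGH}(\X,\Y)<\eps$ for some spherical suspension $\Y$.
\end{theorem}

For manifolds the conclusion reads as follows \cite[Theorem 1.3]{NV22}.

\begin{corollary}\label{cor:manifold}
Let $M$ be a closed connected $n$-manifold, $n\ge3$, with ${\rm Ric}\ge n-1$, and let $2<q\le 2n/(n-2)$. Then $\aopt_q(M)=\aopt_q(\S^n)$ if and only if $M$ is isometric to $\S^n$.
\end{corollary}

We deduce all three statements from an estimate in terms of the first non-zero eigenvalue $\lambda_1(\X)\ge N$. Unlike the estimate of Fontenas, it does not degenerate at $q=2^*$.

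\begin{theorem}[$\aopt_q$ and the first eigenvalue]\label{thm:gap}
For every $N\in(2,\infty)$ there is $c_N>0$ such that, for every $\RCD(N-1,N)$ space $\Xdm$ with $\mm(\X)=1$ and every $q\in(2,2^*]$,
\begin{equation}\label{eq:gap}
\frac{q-2}{\lambda_1(\X)}\ \le\ \aopt_q(\X)\ \le\ \frac{q-2}{N+c_N(q-2)\min\{\lambda_1(\X)-N,1\}^{\sigma}},\qquad\sigma\coloneqq\max\{3,N/2\}.
\end{equation}
\end{theorem}

The lower bound in \eqref{eq:gap} is classical. The content of the theorem is the upper bound.

\subsection{Previous proofs}

The proof in \cite{NV22} classifies extremizing sequences by means of a concentration compactness principle on varying spaces. Each of the three resulting cases needs its own rigidity theorem. The concentrating case also needs the value of the best local Sobolev constant on a $\mathrm{CD}$ space.

The shortest proof we know of was given later by the same authors in \cite[Theorem 1.4]{NV24}. There, in the spirit of \cite{Ilias83,BBG85}, $(\pi-{\rm diam}(\X))^N$ is bounded by a multiple of $\frac{q-2}{N}-\aopt_q(\X)$, and one concludes by the maximal diameter theorem. This bound rests on three results:
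\begin{itemize}
\item[$i)$] the B\'erard--Besson--Gallot refinement of the L\'evy--Gromov inequality \cite{BBG85}, which in the non-smooth setting is obtained through the localization technique \cite{CM17a,CMS23};
\item[$ii)$] a P\'olya--Szeg\H{o} inequality in metric measure spaces;
\item[$iii)$] the sharp Sobolev inequality on the one-dimensional model space.
\end{itemize}
That approach also applies to essentially non-branching $\mathrm{CD}$ spaces, which we do not consider. The recent stability results of Fathi and Violo \cite{FV26} are based on symmetrization as well.

We use none of $i)$--$iii)$. Our proof is the usual Bochner-type proof of the sharp inequality itself, which is also a standard way to obtain $iii)$, with one constraint added to the minimization problem and one Taylor expansion. Besides basic calculus on $\RCD$ spaces, the only inputs are Obata's theorem and, for Theorem \ref{thm:almost}, the compactness of the $\RCD$ class together with the continuity of $\lambda_1$.

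\subsection{Proof-outline}

Take a \emph{subcritical} exponent $p\in(2,2^*)$. On the unit sphere of $L^p$ consider
\[
V_p(u)=\frac{1-\|u\|_{L^2}^2}{p-2},\qquad\cD_p(u)=\int|Du|^2\,\d\mm-NV_p(u).
\]
The first quantity measures how far $|u|$ is from being constant, and the second is the Sobolev deficit. Suppose that $\lambda_1(\X)\geq N+2\eta$ with $0<\eta\le1$.

\smallskip
\noindent\textsc{Step 1} (Critical points). By the Bochner inequality, the only non-negative critical point of $\cD_p$ is $u\equiv1$.

\smallskip
\noindent\textsc{Step 2} (Minimum principle). Hence the minimum of $\cD_p$ on $\{V_p\ge\eps\}$, which exists because $p<2^*$, is attained on $\{V_p=\eps\}$.

\smallskip
\noindent\textsc{Step 3} (Linearization). A Taylor expansion gives $\cD_p\ge\eta V_p$ on $\{V_p\le\eps\}$, for some $\eps>0$ \emph{independent of $p$}.

\smallskip
Together these give $\cD_p\ge\eta\min\{V_p,\eps\}$ everywhere, and this inequality passes to the limit as $p\uparrow2^*$. Concentrating functions never have to be examined: by Step 2, their deficit is at least that of some almost constant function.

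Steps 1 and 3 are not new. The first is the uniqueness theorem of Gidas--Spruck \cite{GS81} and Bidaut-V\'eron--V\'eron \cite{BVV91}. We prove it by the $\Gamma$-calculus method of Bakry and Ledoux \cite{BL96,Ledoux00,BGL14} (see also \cite{DGZ20}), a method brought to $\RCD$ spaces in \cite{Profeta15}. Linearization around constants is standard \cite[Section 6.2]{BGL14}, and a quantitative form of it appears in \cite{NV22}.

Our contribution is to link the two by Step 2. This step is an elliptic substitute for the monotonicity of the deficit along a nonlinear diffusion \cite{Demange08,DEL14}. The general idea of lowering the deficit until a perturbative estimate applies is familiar from the stability theory of the Euclidean Sobolev inequality \cite{DEFFL}, where it is carried out by rearrangement flows.

\medskip
\noindent\textbf{Structure of the paper.} Section \ref{sec:prelim} lists the known results that we use. Section \ref{sec:deficit} contains the three steps above. Theorem \ref{thm:gap} is proved in Section \ref{sec:bounds}, and the rigidity statements in Section \ref{sec:rigidity}.

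\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notations}

From now on $N\in(2,\infty)$ and $\Xdm$ is an $\RCD(N-1,N)$ space with ${\rm supp}(\mm)=\X$ and $\mm(\X)=1$. Such a space is compact, with diameter at most $\pi$ \cite{Sturm06}. We write $\|\cdot\|_r$ for the norm of $L^r(\mm)$. For $u\in W^{1,2}(\X)$ and $p\in(2,2^*]$ we set
\[
\bar u\coloneqq\int u\,\d\mm,\qquad\cE(u)\coloneqq\int|Du|^2\,\d\mm,\qquad V_p(u)\coloneqq\frac{\|u\|_p^2-\|u\|_2^2}{p-2},\qquad\cD_p(u)\coloneqq\cE(u)-NV_p(u).
\]
Observe that
\begin{equation}\label{eq:Vbound}
0\le V_p(u)\le\frac1{p-2}\qquad\text{if }\|u\|_p=1.
\end{equation}
The first eigenvalue is $\lambda_1(\X)\coloneqq\inf\{\cE(f):\bar f=0,\ \|f\|_2=1\}$. If $\X$ is a point, then $\lambda_1(\X)=+\infty$ and $\aopt_q(\X)=0$; this case is trivial in all the statements.

\subsection{Calculus on $\RCD$ spaces}

We refer to \cite{GP20} for the pairing $\la\nabla f,\nabla g\ra$, the Laplacian $\Delta$ with domain $D(\Delta)\subset W^{1,2}(\X)$, and the heat semigroup $P_t$. Lipschitz functions are dense in $W^{1,2}(\X)$, and the usual Leibniz and chain rules hold. In particular, if $u\in D(\Delta)$ is Lipschitz and $\Phi$ is smooth on a neighborhood of its range, then $\Phi(u)\in D(\Delta)$ and $\Delta\Phi(u)=\Phi'(u)\Delta u+\Phi''(u)|Du|^2$.

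\smallskip
\noindent\emph{Sobolev embedding.} By the Bishop--Gromov inequality \cite{Sturm06}, the local Poincar\'e inequality \cite{Rajala12} and \cite[Theorems 5.1 and 8.1]{HK00}, there is a (non-sharp) constant $S=S(N)$ such that
\begin{equation}\label{eq:SP}
\|u-\bar u\|_{2^*}^2\le S\,\cE(u),\qquad\forall u\in W^{1,2}(\X),
\end{equation}
and the embedding $W^{1,2}(\X)\subset L^p(\mm)$ is compact for $p<2^*$. In particular the infimum defining $\lambda_1(\X)$ is attained at an eigenfunction.

\smallskip
\noindent\emph{Heat flow.} The semigroup $P_t$ is a contraction on every $L^r(\mm)$ and has a symmetric kernel $h_t$. The two-sided Gaussian bounds of \cite{JLZ16}, together with $\mm(B_r(x))\ge(r/\pi)^N$ for $r\le\pi$, give a constant $C>0$ such that
\begin{equation}\label{eq:kernel}
h_t\le C(1+t^{-N/2})\quad\text{for }t>0,\qquad h_t\ge C^{-1}\quad\text{for }t\ge1.
\end{equation}
Moreover, by \cite[Theorem 6.5]{AGS14},
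\begin{equation}\label{eq:lip}
{\rm Lip}(P_tg)\le t^{-1/2}\|g\|_\infty,\qquad\forall g\in L^\infty(\mm),\ t>0.
\end{equation}

\smallskip
\noindent\emph{Bochner inequality.} Let $\varphi\in D(\Delta)$ be non-negative and Lipschitz, with $\Delta\varphi\in L^\infty(\mm)$. By \cite{EKS15,AMS19}, every $f\in D(\Delta)$ with $\Delta f\in W^{1,2}(\X)$ satisfies
\[
\int\tfrac12|Df|^2\Delta\varphi-\varphi\la\nabla f,\nabla\Delta f\ra\,\d\mm\ge\int\varphi\Big((N-1)|Df|^2+\tfrac1N(\Delta f)^2\Big)\,\d\mm.
\]
Integrating the second term by parts, we get
\begin{equation}\label{eq:bochner}
(N-1)\int\varphi|Df|^2\,\d\mm\le\int\tfrac{N-1}{N}\,\varphi(\Delta f)^2+\Delta f\,\la\nabla\varphi,\nabla f\ra+\tfrac12|Df|^2\Delta\varphi\,\d\mm.
\end{equation}
In this form the inequality holds for \emph{all} $f\in D(\Delta)$. Indeed, it applies to $P_tf$, and as $t\downarrow0$ we have $P_tf\to f$ in $W^{1,2}(\X)$ and $\Delta P_tf\to\Delta f$ in $L^2(\mm)$. Choosing $\varphi=1$ and $f$ a first eigenfunction gives $\lambda_1(\X)\ge N$.

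\subsection{Obata's theorem and mGH-convergence}\label{sec:obata}

Given a metric measure space $(\Z,\sfd_\Z,\mm_\Z)$, the space $[0,\pi]\times^{N-1}_{\sin}\Z$ is obtained from $[0,\pi]\times\Z$ by collapsing each of the two ends to a point. It carries the measure $\sin^{N-1}(t)\,\d t\otimes\mm_\Z$ and the distance determined by
\[
\cos\sfd\big((t,z),(s,z')\big)=\cos t\cos s+\sin t\sin s\cos\big(\sfd_\Z(z,z')\wedge\pi\big).
\]

\begin{theorem}[{\cite[Theorem 1.2 and Corollary 1.3]{Ketterer15}}]\label{thm:obata}
An $\RCD(N-1,N)$ space satisfies $\lambda_1(\X)=N$ if and only if it is isomorphic to a spherical suspension.
\end{theorem}

The reference is written in terms of the $\RCD^*$ condition, which for finite measures is equivalent to the $\RCD$ condition \cite{CMi21}. For Theorem \ref{thm:almost} only, we also need the following fact. Here $\sfd_{mGH}$ is a distance metrizing measured Gromov--Hausdorff convergence.

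\begin{theorem}[\cite{Sturm06,AGS14,GMS15}]\label{thm:compact}
The class of $\RCD(N-1,N)$ spaces of unit mass is compact for $\sfd_{mGH}$, and $\lambda_1$ is continuous on it, with values in $[N,+\infty]$.
\end{theorem}

\section{The Sobolev deficit}\label{sec:deficit}

\subsection{Critical points}

We begin with the regularity needed in order to apply \eqref{eq:bochner}. On a smooth manifold this is standard elliptic theory.

\begin{lemma}[Regularity]\label{lem:reg}
Let $p\in(2,2^*)$ and $\alpha,\beta>0$. Let $u\in W^{1,2}(\X)$ be non-negative, non-zero and such that
\begin{equation}\label{eq:EL}
\int\la\nabla u,\nabla\psi\ra+\alpha u\psi\,\d\mm=\beta\int u^{p-1}\psi\,\d\mm,\qquad\forall\psi\in W^{1,2}(\X).
\end{equation}
Then $u$ is Lipschitz, $\inf u>0$ and $u\in D(\Delta)$, with $\Delta u=\alpha u-\beta u^{p-1}$.
\end{lemma}

\begin{proof}
Let $R\coloneqq(\alpha-\Delta)^{-1}=\int_0^\infty e^{-\alpha t}P_t\,\d t$. Taking $\psi=Rg$ with $g\in L^\infty(\mm)$ in \eqref{eq:EL} shows that
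\begin{equation}\label{eq:resolvent}
u=\beta R(u^{p-1}).
\end{equation}
By \eqref{eq:kernel} and interpolation, $\|P_t\|_{L^r\to L^s}\le\big(C(1+t^{-N/2})\big)^{1/r-1/s}$ for $1\le r\le s\le\infty$. Hence $R$ maps $L^r$ into $L^s$ whenever $0\le\frac1r-\frac1s<\frac2N$.

Since $p<2^*$, we can fix $\tau>0$ with $\frac{p-2}{p}+\tau<\frac2N$. If $u\in L^s$ with $p\le s<\infty$, then $u^{p-1}\in L^{s/(p-1)}$, and \eqref{eq:resolvent} gives $u\in L^{\tilde s}$ with $\frac1{\tilde s}=\max\{\frac1s-\tau,0\}$. Starting from $s=p$, we reach $u\in L^\infty$ in finitely many steps.

Now \eqref{eq:resolvent} implies that $u\in D(\Delta)$, with the stated Laplacian. It also implies that $u$ is Lipschitz, by \eqref{eq:lip}, and that $\inf u>0$, by the lower bound in \eqref{eq:kernel}.
\end{proof}

\begin{proposition}[Critical points are constant]\label{prop:liouville}
If $\alpha=N/(p-2)$ in Lemma \ref{lem:reg}, then $u$ is constant.
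\end{proposition}

\begin{proof}
Set
\[
k\coloneqq\frac{p-1}{N+2},\qquad G\coloneqq\frac{|Du|^2}{u},\qquad\mu\coloneqq u^{-2k}\mm.
\]
The assumption $p<2^*$ says precisely that $(N-2)k<1$.

The function $\Delta u=\alpha u-\beta u^{p-1}$ is Lipschitz and, since $(p-2)\alpha=N$, it satisfies
\[
\la\nabla\Delta u,\nabla u\ra=(p-1)G\Delta u-N|Du|^2.
\]
Integrating by parts and using $p-1-2k=Nk$, we obtain
\begin{equation}\label{eq:identity}
\int(\Delta u)^2\,\d\mu=-\int\la\nabla(u^{-2k}\Delta u),\nabla u\ra\,\d\mm=\int N|Du|^2-Nk\,G\Delta u\,\d\mu.
\end{equation}

Next we apply \eqref{eq:bochner} to $f\coloneqq\int_1^ut^{-Nk}\,\d t$ and $\varphi\coloneqq u^b$, where $b\coloneqq2(N-1)k$. These functions are admissible by Lemma \ref{lem:reg}, and
\begin{align*}
\nabla f&=u^{-Nk}\nabla u,&\Delta f&=u^{-Nk}(\Delta u-NkG),\\
\nabla\varphi&=b\,u^{b-1}\nabla u,&\Delta\varphi&=b\,u^{b-1}\big(\Delta u+(b-1)G\big).
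\end{align*}
Note that $b-2Nk=-2k$ and $\frac{N}{N-1}b=2Nk$. Therefore \eqref{eq:bochner}, multiplied by $\frac N{N-1}$, becomes
\begin{align*}
N\int|Du|^2\,\d\mu&\le\int(\Delta u-NkG)^2+2Nk(\Delta u-NkG)G+Nk\big(\Delta u+(b-1)G\big)G\,\d\mu\\
&=\int(\Delta u)^2+Nk\,G\Delta u\,\d\mu-Nk\big(1-(N-2)k\big)\int G^2\,\d\mu.
\end{align*}
By \eqref{eq:identity}, the first integral in the last line equals $N\int|Du|^2\,\d\mu$. Hence $G=0$ $\mm$-a.e., and $u$ is constant by \eqref{eq:SP}.
\end{proof}

\subsection{A minimum principle}

The next statement is the key point of the note.

\begin{proposition}[Minimum principle for the deficit]\label{prop:min}
Let $p\in(2,2^*)$ and $\eps\ge0$. For every $u\in W^{1,2}(\X)$ with $\|u\|_p=1$ and $V_p(u)\ge\eps$, there is $v\in W^{1,2}(\X)$ such that
\[
\|v\|_p=1,\qquad V_p(v)=\eps,\qquad\cD_p(v)\le\cD_p(u).
\]
\end{proposition}

\begin{proof}
Let $\Sigma\coloneqq\{v\in W^{1,2}(\X):\|v\|_p=1,\ V_p(v)\ge\eps\}$, which contains $u$, and put $\alpha\coloneqq N/(p-2)$. Whenever $\|v\|_p=1$ we have
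\[
\cD_p(v)=\cE(v)+\alpha\|v\|_2^2-\alpha.
\]
Thus minimizing sequences for $\cD_p$ on $\Sigma$ are bounded in $W^{1,2}(\X)$, hence precompact in $L^p(\mm)$. Both constraints pass to $L^p$-limits and $\cE$ is lower semicontinuous, so a minimizer $v\in\Sigma$ exists. Replacing $v$ by $|v|$, we may take $v\ge0$.

Suppose that $V_p(v)>\eps$. Then, for every $\psi\in W^{1,2}(\X)$, the function $(v+t\psi)/\|v+t\psi\|_p$ belongs to $\Sigma$ for $|t|$ small. Differentiating its deficit at $t=0$, we find that $v$ solves \eqref{eq:EL} with $\beta=\cE(v)+\alpha\|v\|_2^2>0$. By Proposition \ref{prop:liouville}, $v$ is constant. This gives $V_p(v)=0\le\eps$, a contradiction.
\end{proof}

\subsection{Linearization around constants}

Set $\gamma\coloneqq\min\{1,2^*-2\}$, so that $1+2/\gamma$ is the exponent $\sigma$ of Theorem \ref{thm:gap}. It is essential that the constant in the following lemma does not depend on $p$.

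\begin{lemma}[Linearization]\label{lem:local}
There is $c_0=c_0(N)>0$ with the following property. Let $\eta\in[0,1]$ satisfy $\lambda_1(\X)\ge N+2\eta$ and let $p\in(2,2^*]$. Then, for every $u\in W^{1,2}(\X)$,
\[
\|u\|_p=1,\quad V_p(u)\le c_0\,\eta^{2/\gamma}\qquad\Longrightarrow\qquad\cD_p(u)\ge\eta\,V_p(u).
\]
\end{lemma}

\begin{proof}
The constants $C_i$ below depend only on $N$. Consider first $w\in W^{1,2}(\X)$ with $\bar w=0$ and $\|w\|_{2^*}\le1$. By Taylor's formula,
\[
|1+t|^p\le1+pt+\tfrac{p(p-1)}2\,t^2(1+|t|)^{p-2},\qquad\forall t\in\mathbb R.
\]
We take $t=w$, integrate, and use $(1+x)^{2/p}\le1+2x/p$ for $x\ge0$. This gives
\[
\|1+w\|_p^2\le1+(p-1)\int w^2(1+|w|)^{p-2}\,\d\mm.
\]
Since $\|1+w\|_2^2=1+\|w\|_2^2$, it follows that
\[
V_p(1+w)\le\|w\|_2^2+(p-1)\int w^2\,\frac{(1+|w|)^{p-2}-1}{p-2}\,\d\mm.
\]
The last term is non-decreasing in $p$, so we may replace $p$ by $2^*$ in it. As $(1+t)^{2^*-2}-1\le C_1(t^\gamma+t^{2^*-2})$ for $t\ge0$, and $2+\gamma\le2^*$, H\"older's inequality yields
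\begin{equation}\label{eq:taylor}
V_p(1+w)\le\|w\|_2^2+C_2\|w\|_{2^*}^{2+\gamma}.
\end{equation}

Now let $u$ satisfy the assumptions, and suppose by contradiction that $\cE(u)<(N+\eta)V_p(u)$. Then \eqref{eq:SP} gives
\[
\|u-\bar u\|_{2^*}^2\le S\,\cE(u)\le S(N+1)\,c_0\,\eta^{2/\gamma}.
\]
For $c_0$ small we thus have $\|u-\bar u\|_{2^*}\le\frac12$, and hence $|\bar u|\ge\|u\|_p-\|u-\bar u\|_p\ge\frac12$. So \eqref{eq:taylor} applies to $w\coloneqq(u-\bar u)/\bar u$, and
\[
V_p(u)=\bar u^2\,V_p(1+w)\le\|u-\bar u\|_2^2+2C_2\|u-\bar u\|_{2^*}^{2+\gamma}\le\Big(\frac1{N+2\eta}+C_3\,c_0^{\gamma/2}\,\eta\Big)\cE(u).
\]
If $C_3\,c_0^{\gamma/2}\le(N+2)^{-2}$, the factor in brackets is at most $1/(N+\eta)$. This is the desired contradiction.
\end{proof}

\section{Bounds on $\aopt_q$ in terms of the first eigenvalue}\label{sec:bounds}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
\textsc{Upper bound.} Let $c_0$ be given by Lemma \ref{lem:local}, decreased if necessary so that $(2^*-2)c_0\le1$. Set
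\[
\eta\coloneqq\tfrac12\min\{\lambda_1(\X)-N,1\},\qquad\eps\coloneqq c_0\,\eta^{2/\gamma};
\]
the value $\eta=0$ is allowed. Fix $p\in(2,2^*)$ and $u\in W^{1,2}(\X)$ with $\|u\|_p=1$.

If $V_p(u)\le\eps$, then $\cD_p(u)\ge\eta V_p(u)$ by Lemma \ref{lem:local}. Otherwise we apply that lemma to the function $v$ of Proposition \ref{prop:min}, and get $\cD_p(u)\ge\cD_p(v)\ge\eta\eps$. In both cases, by \eqref{eq:Vbound} and $(p-2)\eps\le1$,
\[
\cD_p(u)\ge\eta\min\{V_p(u),\eps\}\ge(p-2)\,\eta\,\eps\,V_p(u).
\]
Since $\eta\eps=c_0\eta^\sigma$, we have proved by homogeneity that
\[
\cE(u)\ge\big(N+c_0(p-2)\eta^\sigma\big)\,\frac{\|u\|_p^2-\|u\|_2^2}{p-2},\qquad\forall u\in W^{1,2}(\X),\ p\in(2,2^*).
\]
For fixed $u$ the right-hand side is continuous in $p\in(2,2^*]$, because $u\in L^{2^*}(\mm)$. Hence the inequality holds for $p=2^*$ as well. This is the upper bound in \eqref{eq:gap}, with $c_N=2^{-\sigma}c_0$.

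\smallskip
\noindent\textsc{Lower bound.} If $f$ is Lipschitz and $\bar f=0$, then as $t\to0$
\[
\|1+tf\|_q^2-\|1+tf\|_2^2=(q-2)t^2\|f\|_2^2+O(t^3).
\]
Therefore $(q-2)\|f\|_2^2\le\aopt_q(\X)\,\cE(f)$. By density this holds for every $f\in W^{1,2}(\X)$ with $\bar f=0$, which gives the lower bound.
\end{proof}

\section{Rigidity and almost rigidity of $\aopt_q$}\label{sec:rigidity}

\begin{proof}[Proof of Theorem \ref{thm:rigidity} and Corollary \ref{cor:manifold}]
If $\lambda_1(\X)=N$, both bounds in \eqref{eq:gap} equal $(q-2)/N$. If $\lambda_1(\X)>N$, the upper bound is strictly smaller than $(q-2)/N$. Hence
\[
\aopt_q(\X)=\frac{q-2}N\qquad\Longleftrightarrow\qquad\lambda_1(\X)=N,
\]
and Theorem \ref{thm:rigidity} follows from Theorem \ref{thm:obata}.

A manifold $M$ as in Corollary \ref{cor:manifold} is an $\RCD(n-1,n)$ space. By the classical theorem of Obata \cite{Obata62}, $\lambda_1(M)=n$ if and only if $M$ is isometric to $\S^n$. The corollary follows from the same equivalence.
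\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:almost}]
If the statement fails for some $N$, $q$ and $\eps$, there are $\RCD(N-1,N)$ spaces $\X_j$ of unit mass, at distance at least $\eps$ from every spherical suspension, such that $\aopt_q(\X_j)\ge\frac{q-2}N-\frac1j$. The upper bound in \eqref{eq:gap} forces $\lambda_1(\X_j)\to N$. By Theorem \ref{thm:compact}, a subsequence converges to an $\RCD(N-1,N)$ space $\Y$ with $\lambda_1(\Y)=N$. By Theorem \ref{thm:obata}, $\Y$ is a spherical suspension, which contradicts the choice of the $\X_j$.
\end{proof}

\begin{remark}
In \cite{NV22}, almost rigidity is derived from the mGH-continuity of $\aopt_q$, which is the reason for developing concentration compactness on varying spaces. Since $c_N$ in \eqref{eq:gap} does not depend on the space, the continuity of $\lambda_1$ is enough here. We do not reprove the continuity of $\aopt_q$, nor the results of \cite{NV22} on local Sobolev constants and on the Yamabe equation.\fr
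\end{remark}

\end{document}
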